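\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Sn}{\mathbb{S}_{ns}}
\newcommand{\Sc}{\mathbb{S}_{c}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

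\title[Stationary Cahn--Hilliard--Navier--Stokes equations]
{A short existence proof for the stationary Cahn--Hilliard--Navier--Stokes equations with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steady flows of a compressible binary mixture with the logarithmic (Flory--Huggins) free energy are studied in a bounded three-dimensional domain. Liang, Liu, Shuai and Wang proved that weak solutions, possibly with vacuum, exist if the adiabatic exponent exceeds $5/3$, or $3/2$ when the force acting on the mass is irrotational. We give a short proof of their theorem under the same hypotheses. The potential is not regularized. We cap the density instead, and diffuse the enthalpy in the continuity equation. The resulting system is solved by Schauder's theorem, and a maximum principle keeps the concentration inside $(-1,1)$. With this bound the capillary stress is estimated like the convective term, and a single limit passage completes the proof.
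\end{abstract}

\maketitle

\section{Introduction}

Steady flows of a compressible binary mixture with a diffuse interface, confined to a bounded domain $\om\subset\R^3$, are modelled by the equations
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dv(\rho\uu)=0,\\
&\dv(\rho\uu\otimes\uu)+\na P=\dv(\Sn+\Sc)+\rho\bg_1+\bg_2,\\
&\dv(\rho\uu c)=\Delta\mu,\\
&\rho\mu=\rho\frac{\partial f(\rho,c)}{\partial c}-\Delta c.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $\uu$, the chemical potential $\mu$ and the concentration $c$. The forces $\bg_1,\bg_2$ are given, and the viscous and capillary stresses are
\[
\Sn=\lambda_1(\na\uu+(\na\uu)^T)+\lambda_2\dv\uu\,\mathbb I,\qquad
\Sc=-\na c\otimes\na c+\tfrac12|\na c|^2\mathbb I,
\]
with constants $\lambda_1>0$ and $2\lambda_1+3\lambda_2\ge0$. In particular, $\lambda_1+\lambda_2$ and $\nu:=2\lambda_1+\lambda_2$ are positive. We take the free energy
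\[
f(\rho,c)=\rho^{\ga-1}+H\ln\rho+F(c),\qquad
F(c)=\frac{\theta_0}{2}\big((1+c)\ln(1+c)+(1-c)\ln(1-c)\big)-\frac{\theta_c}{2}c^2,
\]
where $\ga>1$, $0<\theta_0<\theta_c$, and $H$ is a constant. Thus $\partial f/\partial c=F'(c)$, and the pressure $P=\rho^2\partial f/\partial\rho$ equals
\[
P(\rho)=(\ga-1)\rho^\ga+H\rho .
\]
We prescribe the two masses
\begin{equation}\label{mass}
\int_\om\rho\,{\rm d}x=m_1,\qquad\int_\om\rho c\,{\rm d}x=m_2,
\end{equation}
and, with $\vec n$ the outer normal, we require
\begin{equation}\label{bc}
\uu=0,\qquad\frac{\partial c}{\partial\vec n}=\frac{\partial\mu}{\partial\vec n}=0\qquad\text{on }\partial\om .
\end{equation}

The time-dependent version of \eqref{sys} is a variant of the model of Lowengrub and Truskinovsky \cite{LT}. Its weak solutions were constructed by Abels and Feireisl \cite{AF} for regular potentials, and by Basari\'c and Giorgini \cite{BG} for the logarithmic one. For steady flows of a single fluid, the existence theory is due to Lions \cite{Lions}. Novo and Novotn\'y \cite{NN} reached $\ga>3/2$ with the method of Feireisl \cite{Fe}, and Plotnikov and Weigant \cite{PW} reached $\ga>1$. Liang and Wang \cite{LW,LW2} solved the stationary problem \eqref{sys} with a regular potential.

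The logarithmic case was settled by Liang, Liu, Shuai and Wang \cite{LLSW}. They replace $F$ by a specially designed piecewise regularization, add the artificial pressure $(\ln\frac1\delta)^{-1}\rho^{11}$, and pass to two successive limits, proving compactness of the density in each. Their approximate concentration may leave $[-1,1]$, and the central estimate of \cite{LLSW} controls the density on the set where it does. The purpose of this paper is to prove their theorem without these devices. We use their notion of solution.

\begin{definition}[Weak solution]\label{def}
We call $(\rho,\uu,\mu,c)$ a weak solution of \eqref{sys}--\eqref{bc} if, for some $p>\frac65$ and $\theta>0$,
\[
0\le\rho\in L^{\ga+\theta}(\om),\quad\uu\in H_0^1(\om;\R^3),\quad\mu\in H^1(\om),\quad c\in W^{2,p}(\om),
\]
and the three conditions below are met.
\begin{enumerate}
\item After extension of $(\rho,\uu)$ by zero, $\dv(\rho\uu)=0$ and
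\begin{equation}\label{ren}
\dv(b(\rho)\uu)+(\rho b'(\rho)-b(\rho))\dv\uu=0
\end{equation}
in $\mathcal D'(\R^3)$, whenever $b\in C^1(\R)$ and $b'$ vanishes for large arguments.
\item For all $\Phi\in C_0^\infty(\om;\R^3)$ and $\phi\in C^\infty(\overline\om)$,
\begin{gather*}
\int_\om\big(\rho\uu\otimes\uu+P(\rho)\mathbb I-\Sn-\Sc\big):\na\Phi\,{\rm d}x=-\int_\om(\rho\bg_1+\bg_2)\cdot\Phi\,{\rm d}x,\\
\int_\om(\rho c\uu-\na\mu)\cdot\na\phi\,{\rm d}x=0,\qquad
\int_\om\Big(\rho\mu-\rho\frac{\partial f}{\partial c}\Big)\phi\,{\rm d}x=\int_\om\na c\cdot\na\phi\,{\rm d}x.
\end{gather*}
\item The constraints \eqref{mass} hold, and
\begin{equation}\label{en}
\int_\om\big(\lambda_1|\na\uu|^2+(\lambda_1+\lambda_2)(\dv\uu)^2+|\na\mu|^2\big){\rm d}x\le\int_\om(\rho\bg_1+\bg_2)\cdot\uu\,{\rm d}x.
\end{equation}
\end{enumerate}
\end{definition}

In \cite{LLSW} the force in (2) is printed with the opposite sign; ours is the sign dictated by \eqref{sys}. The result to be proved is \cite[Theorem 1.1]{LLSW}.

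\begin{theorem}\label{t}
Let $\om\subset\R^3$ be a bounded simply connected domain of class $C^2$. Let $\bg_1,\bg_2\in L^\infty(\om;\R^3)$, $H>0$, $m_1>0$ and $|m_2|<m_1$. Suppose that
\begin{equation}\label{gam}
\text{either}\quad\ga>\frac32\ \text{ and }\ \na\times\bg_1=0,\qquad\text{or}\quad\ga>\frac53 .
\end{equation}
Then \eqref{sys}--\eqref{bc} has a weak solution such that $-1<c<1$ a.e.\ in $\{\rho>0\}$. Its singular term is the integrable function
\begin{equation}\label{sing}
\rho\frac{\partial f}{\partial c}=\begin{cases}\rho F'(c)&\text{in }\{\rho>0\},\\0&\text{in }\{\rho=0\}.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
Our solution satisfies $|c|\le1$ a.e.\ in the vacuum as well. The exponents obtained are $\ga+\theta=\ga s$ and $p=\frac{6s}{3+2s}$, where $s=\min\{\frac32,3-\frac3\ga\}$.
\end{remark}

\begin{remark}
Of the potential we use only that $F\in C^2(-1,1)$, that $F''\ge-\theta_c$, and that $F'(c)\to\pm\infty$ as $c\to\pm1$.
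\end{remark}

{\bf Outline of the proof and key ideas.}
We take the enthalpy $q$ as unknown, cap the density at a level $k$, and replace the continuity equation by $\dv(\rho\uu)=\eps\Delta q$. The mass flux then lies in $L^4$, so $\mu$ has bounded oscillation, and the maximum principle for $\eqref{sys}_4$ separates $c$ from $\pm1$. Hence the singularities of $F$ are never reached. These bounds do not depend on $\eps$. We may therefore choose $\eps=\eps_k$ so small that the error in the energy balance is at most $1/k$, and only the limit $k\to\infty$ remains.

Since $|c|<1$, the Gagliardo--Nirenberg inequality bounds $\Sc$ by the \emph{first} power of a norm of $\Delta c$. As a result the capillary stress obeys the same estimate as the convective term, and the pressure estimate closes as it does for a single fluid.

For the limit we show that the effective viscous flux converges strongly. The pressure then oscillates exactly as $\nu\dv\uu$ does, so the oscillations of the density are square integrable, even when the density is not known to be. The continuity equation forces them to vanish.

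Several ingredients are borrowed. A density cut-off for steady flows was used by Mucha and Pokorn\'y \cite{MP}; for pressure laws that bound the density see \cite{LM,FN}. Working with $q$ is an instance of the method of entropy variables \cite{Ju,BJPZ}, and transporting momentum by a diffusively corrected mass flux is a feature of Brenner's model \cite{FV}. That a bounded chemical potential separates $c$ from $\pm1$ is familiar for the Cahn--Hilliard equation (cf.\ \cite{MZ}), and a bounded density was combined with the maximum principle for an Allen--Cahn mixture in \cite{FPRS}. The test functions in Step 2 of Proposition \ref{pro} and the use of Fatou's lemma in Section 4 come from \cite{BG}; see also \cite{LLSW}. The Appendix is a stationary form of the compactness argument of Lions and Feireisl \cite{Lions,Fe,NN}, written with Young measures (cf.\ \cite{PS}). Our contribution is the scheme, which preserves $|c|<1$ and needs one limit, together with the shorter estimates that it permits. No existence or compactness theorem for compressible flows is quoted.

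Section 2 sets up the approximate system. In Section 3 we solve it and estimate the solutions uniformly in $k$. Theorem \ref{t} is proved in Section 4, and two compactness lemmas are proved in the Appendix.

\textbf{Notation:}
We write $\int g=\int_\om g\,{\rm d}x$, $(g)_\om=|\om|^{-1}\int g$, $\|g\|_t=\|g\|_{L^t(\om)}$, $g_+=\max\{g,0\}$ and $\osc g=\max g-\min g$. The space $W^{-1,t}$ is the dual of $W_0^{1,t/(t-1)}$. A field $\ww\in L^4(\om;\R^3)$ is called \emph{solenoidal} if $\int\ww\cdot\na\phi=0$ for all $\phi\in W^{1,4/3}(\om)$. The divergence of a matrix is taken row by row, so that $\dv(\uu\otimes\ww)=(\ww\cdot\na)\uu$ for such $\ww$. Finally,
\[
\rho_0=\frac{m_1}{|\om|},\qquad c_0=\frac{m_2}{m_1}\in(-1,1).
\]

\section{Truncation and Approximate System}

The hypotheses of Theorem \ref{t} are in force from now on. The enthalpy $h(\rho)=\ga\rho^{\ga-1}+H\ln\rho$ satisfies $\rho h'(\rho)=P'(\rho)$ and is an increasing bijection of $(0,\infty)$ onto $\R$. For an integer $k>2\rho_0$ and $q\in\R$, put
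\begin{equation}\label{RP}
R_k(q)=\min\{h^{-1}(q),k\},\qquad\Pi_k(q)=P(R_k(q))+k\,(q-h(k))_+ .
\end{equation}
Then $R_k$ is Lipschitz, $\Pi_k$ is $C^1$, and
\begin{equation}\label{RP2}
0<R_k\le k,\qquad0\le R_k'\le\frac{R_k}{P'(R_k)},\qquad\Pi_k'=R_k .
\end{equation}
For $\eps>0$ we look for $(q,\uu,\mu,c)$ such that, with
\[
\rho=R_k(q),\qquad\pi=\Pi_k(q),\qquad\ww=\rho\uu-\eps\na q,
\]
we have
\begin{equation}\label{app}
\left\{\begin{aligned}
&\dv\ww=0,\\
&\dv(\uu\otimes\ww)+\na\pi=\dv(\Sn+\Sc)+\rho\bg_1+\bg_2,\\
&\dv(c\ww)=\Delta\mu,\\
&-\Delta c=\rho(\mu-F'(c)),\\
&\textstyle\int\rho=m_1,\qquad\int\rho c=m_2,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{appbc}
\uu=0,\qquad\frac{\partial q}{\partial\vec n}=\frac{\partial\mu}{\partial\vec n}=\frac{\partial c}{\partial\vec n}=0\qquad\text{on }\partial\om .
\end{equation}

\begin{remark}\label{r}
The first and third equations, with their boundary conditions, mean that $\ww$ and $c\ww-\na\mu$ are solenoidal. The second is understood in $\mathcal D'(\om)$. Since $\na\pi=\rho\na q$ and $\dv\Sc=-\Delta c\,\na c$, it can be written as
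\[
(\ww\cdot\na)\uu-\dv\Sn=\rho(\mu-F'(c))\na c-\rho\na q+\rho\bg_1+\bg_2 .
\]
\end{remark}

We shall need four classical facts about bounded $C^2$ domains. Here $1<t<\infty$.
\begin{itemize}
\item[(F1)] \emph{Helmholtz decomposition} \cite[Section III.1]{Ga}. Every field in $L^4(\om;\R^3)$ is, in a unique way, the sum of a solenoidal field and the gradient of a $W^{1,4}$ function. Both projections are bounded on $L^4$.
\item[(F2)] \emph{Neumann problem} \cite[Chapter 2]{Gr}. If $g\in L^t$ and $\int g=0$, then $-\Delta z=g$, $\partial z/\partial\vec n=0$ has a solution in $W^{2,t}$, unique up to a constant, and $\|z-(z)_\om\|_{W^{2,t}}\le C\|g\|_t$.
\item[(F3)] \emph{Dual form of Bogovskii's estimate} \cite[Section III.3]{Ga}. For $g\in L^t$ one has $\|g-(g)_\om\|_t\le C\|\na g\|_{W^{-1,t}}$.
\item[(F4)] \emph{Gagliardo--Nirenberg inequality} \cite{Ni}. For $z\in W^{2,t}\cap L^\infty$ one has $\|\na z\|_{2t}^2\le C\|z\|_\infty\|z\|_{W^{2,t}}$.
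\end{itemize}

\section{Approximate System \eqref{app}--\eqref{appbc}}

We first solve the approximate system for each $k$, then derive bounds independent of $k$, and finally extract a convergent subsequence.

\subsection{Existence of solutions}

\begin{theorem}\label{ex}
For every integer $k>2\rho_0$ there is $\eps=\eps_k\in(0,1/k]$ for which \eqref{app}--\eqref{appbc} has a solution with
\[
q,\mu\in W^{1,4}(\om),\qquad\uu\in H_0^1(\om;\R^3),\qquad c\in W^{2,4}(\om),\qquad\max_{\overline\om}|c|<1,
\]
and
\begin{equation}\label{enk}
\int\Big(\lambda_1|\na\uu|^2+(\lambda_1+\lambda_2)(\dv\uu)^2+|\na\mu|^2+\frac\eps2|\na q|^2\Big)\le\int(\rho\bg_1+\bg_2)\cdot\uu+\frac1k .
\end{equation}
\end{theorem}

\begin{proof}
We find a fixed point of a map containing two cut-offs, and then show that neither is active.

{\it Step 1. The fixed point.} Let $N>0$, $a\in(|c_0|,1)$ and $\eps>0$, and consider the closed convex set
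\[
\mathcal K=\big\{(\jj,c)\in L^4(\om;\R^3)\times C(\overline\om):\ \|\jj\|_4\le N,\ |c|\le a\big\}.
\]
Recall that $W^{1,4}(\om)$ embeds compactly in $C(\overline\om)$. Given $(\jj,c)\in\mathcal K$, we define $q,\mu,z,\uu$ in turn.

(a) By (F1), write $\jj=\ww+\eps\na q_0$ with $\ww$ solenoidal and $\int q_0=0$. The continuous function $\alpha\mapsto\int R_k(q_0+\alpha)$ increases from $0$ to $k|\om|>m_1$, strictly as long as it is below $k|\om|$. So it equals $m_1$ for exactly one $\alpha$. By monotonicity, this $\alpha$ is a $1$-Lipschitz function of $q_0\in C(\overline\om)$. Put $q=q_0+\alpha$ and $\rho=R_k(q)$.

(b) By (F1), there is a unique $\mu\in W^{1,4}$ such that $c\ww-\na\mu$ is solenoidal and $\int\rho\mu=\int\rho F'(c)$.

(c) By (F2), there is a unique $z\in W^{2,4}$ such that
\begin{equation}\label{z}
-\Delta z=\rho(\mu-F'(c)),\qquad\frac{\partial z}{\partial\vec n}=0,\qquad\int\rho z=m_2 .
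\end{equation}

(d) By the Lax--Milgram lemma, there is a unique $\uu\in H_0^1$ such that
\begin{equation}\label{u}
(\ww\cdot\na)\uu-\dv\Sn(\uu)=\rho(\mu-F'(c))\na z-\rho\na q+\rho\bg_1+\bg_2 .
\end{equation}
Indeed, the right side is in $L^2$, and the bilinear form is bounded because $\ww\in L^4$. It is coercive because $\int\ww\cdot\na|\uu|^2=0$ and $\int\Sn:\na\uu=\int(\lambda_1|\na\uu|^2+(\lambda_1+\lambda_2)(\dv\uu)^2)$.

Now define $\mathbb A:\mathcal K\to\mathcal K$ by
\[
\mathbb A(\jj,c)=\big(\kappa\rho\uu,\ \max\{-a,\min\{z,a\}\}\big),\qquad\kappa=\frac{N}{\max\{N,\|\rho\uu\|_4\}}\in(0,1].
\]
Each of $q,\mu\in W^{1,4}$, $\rho\in C(\overline\om)$, $z\in W^{2,4}$ and $\uu\in H_0^1$ depends continuously on $(\jj,c)$, so $\mathbb A$ is continuous. Since $|c|\le1$, (F1) gives
\begin{equation}\label{osc}
\osc\mu\le C\|\na\mu\|_4\le C_1N,\qquad C_1=C_1(\om).
\end{equation}
The normalization in (b) then yields $\|\mu\|_\infty\le C_1N+\max_{[-a,a]}|F'|$. By (F2) and $\rho\le k$,
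\begin{equation}\label{B}
\|z\|_{W^{2,4}}+\|(\mu-F'(c))\na z\|_2\le B,\qquad B=B(k,N,a)\ \text{ independent of }\eps .
\end{equation}
For fixed $\eps$, moreover, $\na q$ is bounded in $L^4$. Hence $\rho$ is bounded in $W^{1,4}$ and $\uu$ in $H_0^1$, and $\mathbb A(\mathcal K)$ is precompact. Schauder's theorem provides a fixed point $(\jj,c)$.

{\it Step 2. The choice of $a$.} We claim that $\mu\ge F'(c)$ at some maximum point $x_+\in\overline\om$ of $z$. If not, then by compactness $\mu<F'(c)$ on $\{z>\max z-\eta\}$ for some $\eta>0$. Testing \eqref{z} with $\zeta=(z-\max z+\eta)_+$ and using $\rho>0$, we reach the contradiction
\[
\int|\na\zeta|^2=\int\rho(\mu-F'(c))\zeta<0 .
\]
In the same way, $\mu\le F'(c)$ at some minimum point $x_-$ of $z$. So \eqref{osc} gives
\begin{equation}\label{sep}
F'(c(x_+))-F'(c(x_-))\le C_1N .
\end{equation}
From $\int\rho(z-c_0)=0$ we get $z(x_-)\le c_0\le z(x_+)$, and thus $c(x_-)\le c_0\le c(x_+)$. Take $M$ such that $F'\le M$ on $(-1,c_0]$ and $F'\ge-M$ on $[c_0,1)$. Choose $a=a(N)$ so close to $1$ that
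\[
F'(a)>M+C_1N,\qquad F'(-a)<-M-C_1N .
\]
Then \eqref{sep} excludes both $c(x_+)=a$ and $c(x_-)=-a$. Therefore $|z|<a$ on $\overline\om$, and $c=z$.

{\it Step 3. The choice of $\eps$ and $N$.} The fields $\ww$ and $c\ww-\na\mu$ are solenoidal, so $\int\ww\cdot\na q=0$ and
\[
\int(\mu-F'(c))\na c\cdot\ww=\int\ww\cdot\na\big(\mu c-F(c)\big)-\int c\ww\cdot\na\mu=-\int|\na\mu|^2 .
\]
Testing \eqref{u} with $\kappa\uu$ and inserting $\kappa\rho\uu=\jj=\ww+\eps\na q$, we obtain
\[
\kappa\int\Sn:\na\uu+\int|\na\mu|^2+\eps\int|\na q|^2=\kappa\int(\rho\bg_1+\bg_2)\cdot\uu+\eps\int(\mu-F'(c))\na c\cdot\na q .
\]
By \eqref{B}, the last term is at most $\frac\eps2\|\na q\|_2^2+\frac\eps2B^2$. We choose $\eps=k^{-1}(1+B^2)^{-1}$, so that
\begin{equation}\label{enkap}
\kappa\int\Sn:\na\uu+\int|\na\mu|^2+\frac\eps2\int|\na q|^2\le\kappa\int(\rho\bg_1+\bg_2)\cdot\uu+\frac1k .
\end{equation}
Multiplying by $\kappa\le1$ and using $\rho\le k$, we find $\lambda_1\|\kappa\na\uu\|_2^2\le Ck\|\kappa\na\uu\|_2+1$. Consequently
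\[
\|\jj\|_4\le k\|\kappa\uu\|_4\le C_2k^2,
\]
where $C_2$ depends only on $\om,\lambda_1,\bg_1,\bg_2$. Fix $N=2C_2k^2$, and then $a$ and $\eps$ as above. Since $\kappa<1$ would force $\|\jj\|_4=N$, we have $\kappa=1$. By Remark \ref{r} the fixed point solves \eqref{app}--\eqref{appbc}, and \eqref{enkap} is \eqref{enk}.
\end{proof}

\subsection{Uniform in $k$ estimates}

From here on, $C$ is independent of $k$. Define the exponents
\[
s=\min\Big\{\frac32,\,3-\frac3\ga\Big\},\qquad\frac1\ell=\frac1s-\frac13,\qquad\frac1r=\frac1s-\frac16,\qquad\frac1p=\frac12+\frac1{2\ell}=\frac13+\frac1{2s}.
\]
Since $\ga>\frac32$, they satisfy
\[
s>1,\qquad\frac32<\ell\le\ga s,\qquad\frac65<r\le2,\qquad p>\frac65,\qquad p\ge s .
\]

\begin{proposition}\label{pro}
The solutions given by Theorem \ref{ex} obey
\[
\|\pi\|_s+\|\rho\|_{\ga s}+\|\uu\|_{H^1}+\|\mu\|_{H^1}+\sqrt\eps\,\|\na q\|_2+\|\ww\|_r+\|c\|_{W^{2,p}}+\|\sqrt\rho\,F'(c)\|_2\le C .
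\]
\end{proposition}

\begin{proof}
Put $E=1+\|\na\uu\|_2^2+\|\na\mu\|_2^2+\eps\|\na q\|_2^2$. As $\int\rho=m_1$, the Lebesgue norms of $\rho$ are bounded away from zero. We use this to absorb additive constants.

{\it Step 1. The energy.} The right side of \eqref{enk} is at most $C\|\rho\|_{6/5}\|\uu\|_6+1$. If $\na\times\bg_1=0$, then $\bg_1$ is the gradient of an $H^1$ function, because $\om$ is simply connected \cite[Theorem I.2.9]{GR}. In that case $\int\ww\cdot\bg_1=0$, so
\[
\int\rho\uu\cdot\bg_1=\eps\int\na q\cdot\bg_1\le CE^{1/2}.
\]
Thus \eqref{enk} gives
\begin{equation}\label{E}
E\le C\|\rho\|_{6/5}^2\quad\text{in general},\qquad E\le C\quad\text{if }\na\times\bg_1=0 .
\end{equation}

{\it Step 2. The concentration.} Let $\tilde\mu=\mu-(\mu)_\om$. The H\"older and Sobolev--Poincar\'e inequalities yield
\begin{equation}\label{mut}
\frac1{m_1}\Big(\int\rho|\tilde\mu|\Big)^2\le\int\rho\tilde\mu^2\le C\|\rho\|_{3/2}\|\na\mu\|_2^2\le C\|\rho\|_\ell E .
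\end{equation}
Test $\eqref{app}_4$ with $c-c_0$. Since $\int\rho(c-c_0)=0$ and $|c-c_0|\le2$,
\[
\int\rho F'(c)(c-c_0)\le\int\rho\tilde\mu(c-c_0)\le2\int\rho|\tilde\mu| .
\]
Because $|c_0|<1$ and $F'(c)\to\pm\infty$ as $c\to\pm1$, there are constants $C,C'>0$ with $|F'(c)|\le CF'(c)(c-c_0)+C'$ on $(-1,1)$. Using also $\int\rho\mu=\int\rho F'(c)$, we get
\[
m_1|(\mu)_\om|\le\int\rho|F'(c)|+\int\rho|\tilde\mu|\le C+C\int\rho|\tilde\mu| .
\]
Next, test $\eqref{app}_4$ with $F'(c)+\theta_cc$. This is a nondecreasing function of $c$, so the Laplacian contributes a nonnegative term, and the Cauchy--Schwarz inequality gives
\[
\int\rho\,(F'(c)+\theta_cc)^2\le\int\rho\,(\mu+\theta_cc)^2 .
\]
Together with \eqref{mut}, the last two inequalities show that
\begin{equation}\label{mu}
|(\mu)_\om|^2+\int\rho\mu^2+\int\rho F'(c)^2\le C\|\rho\|_\ell E .
\end{equation}
Hence $\|\Delta c\|_p\le\|\rho\|_\ell^{1/2}\|\sqrt\rho\,(\mu-F'(c))\|_2\le C\|\rho\|_\ell E^{1/2}$. Since $|c|<1$ and $s\le p$, (F4) and (F2) give
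\begin{equation}\label{c}
\|\na c\|_{2s}^2\le C\|c\|_{W^{2,p}}\le C\|\rho\|_\ell E^{1/2}.
\end{equation}

{\it Step 3. The pressure.} The flux satisfies
\begin{equation}\label{w}
\|\ww\|_r\le\|\rho\|_\ell\|\uu\|_6+C\eps\|\na q\|_2\le C\|\rho\|_\ell E^{1/2}.
\end{equation}
By (F3), $\eqref{app}_2$, \eqref{c} and \eqref{w},
\[
\|\pi-(\pi)_\om\|_s\le C\big(\|\ww\|_r\|\uu\|_6+\|\na\uu\|_2+\|\na c\|_{2s}^2+\|\rho\|_s+1\big)\le C\|\rho\|_\ell E .
\]
The set $\{\rho\le2\rho_0\}$ has measure at least $|\om|/2$. On it $\pi=P(\rho)\le P(2\rho_0)$, because $2\rho_0<k$. So $0\le(\pi)_\om\le C+C\|\pi-(\pi)_\om\|_s$. As $\pi\ge(\ga-1)\rho^\ga$ everywhere, we arrive at
\begin{equation}\label{pi}
(\ga-1)\|\rho\|_{\ga s}^\ga\le\|\pi\|_s\le C\|\rho\|_\ell E .
\end{equation}
Consider the two alternatives in \eqref{gam}.
\begin{enumerate}
\item If $\na\times\bg_1=0$, then $\|\rho\|_\ell E\le C\|\rho\|_{\ga s}$ by \eqref{E}.
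\item If $\ga>\frac53$, we use \eqref{E} and interpolate between $L^1$ and $L^{\ga s}$:
\[
\|\rho\|_\ell E\le C\|\rho\|_\ell\|\rho\|_{6/5}^2\le C\|\rho\|_{\ga s}^{\omega},\qquad
\omega=\frac{(1-\frac1\ell)+\frac13}{1-\frac1{\ga s}}=\ga\,\frac{\frac53s-1}{\ga s-1}<\ga .
\]
\end{enumerate}
In both cases \eqref{pi} bounds $\|\rho\|_{\ga s}$ and $\|\pi\|_s$. The other bounds follow from \eqref{E} and \eqref{mu}--\eqref{w}.
\end{proof}

\subsection{$k$-limit for the solutions}

We now attach the index $k$ to the approximate solutions, and pass to subsequences without relabelling. The Sobolev conjugate of $p$ is $2s$. Proposition \ref{pro} and Rellich's theorem thus give $(\rho,\uu,\mu,c)$, with $\rho\ge0$, $\uu\in H_0^1$ and $|c|\le1$, such that
\begin{equation}\label{conv}
\begin{aligned}
&\rho_k\rightharpoonup\rho\ \text{ in }L^{\ga s},\qquad\eps_k\na q_k\to0\ \text{ in }L^2,\\
&(\uu_k,\mu_k)\to(\uu,\mu)\ \text{ weakly in }H^1\text{ and strongly in }L^t\quad(1\le t<6),\\
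&c_k\to c\ \text{ weakly in }W^{2,p},\text{ a.e., and strongly in }W^{1,2t}\quad(1\le t<s).
\end{aligned}
\end{equation}
By \eqref{RP}, the difference $\pi_k-P(\rho_k)$ lies between $0$ and $\pi_k$. It vanishes outside $\{\rho_k=k\}$, a set of measure at most $m_1/k$. Hence
\begin{equation}\label{cap}
\|\pi_k-P(\rho_k)\|_1\le\|\pi_k\|_s\,(m_1/k)^{1-1/s}\to0 .
\end{equation}
The effective viscous flux converges strongly:

\begin{lemma}\label{flux}
There is $G\in L^1(\om)$ such that, along a subsequence,
\[
P(\rho_k)-\nu\dv\uu_k\to G\quad\text{in }L^1(\om).
\]
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

\section{Proof of Theorem \ref{t}}

To identify the nonlinear terms we need the following consequence of Lemma \ref{flux}.

\begin{lemma}\label{dens}
The pair $(\rho,\uu)$ satisfies \eqref{ren}, and along a subsequence $\rho_k\to\rho$ in $L^1(\om)$ and a.e.
\end{lemma}
\begin{proof}
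See the Appendix.
\end{proof}

By Lemma \ref{dens} and Proposition \ref{pro}, $\rho_k\to\rho$ in $L^t$ for all $t<\ga s$. Recall that $\ga s>\ga>\frac32$. By \eqref{conv}, both $\rho_k\uu_k$ and $\ww_k$ then tend to $\rho\uu$ in $L^t$ for some $t>\frac65$. Using \eqref{conv} again, and \eqref{cap}, we obtain in $L^1(\om)$
\begin{gather*}
\pi_k\to P(\rho),\qquad\uu_k\otimes\ww_k\to\rho\uu\otimes\uu,\qquad\Sc(c_k)\to\Sc(c),\\
c_k\ww_k\to\rho c\uu,\qquad\rho_k\mu_k\to\rho\mu,\qquad\rho_kc_k\to\rho c .
\end{gather*}
This gives the weak forms of $\eqref{sys}_1$--$\eqref{sys}_3$ and the constraints \eqref{mass}. The energy inequality \eqref{en} follows from \eqref{enk} by weak lower semicontinuity.

Only the singular term is left. Since $\int\rho_kF'(c_k)^2\le C$, Fatou's lemma shows that $\liminf_k\rho_kF'(c_k)^2$ is finite a.e. This lower limit is infinite at a.e.\ point where $\rho>0$ and $|c|=1$. Therefore
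\[
|c|<1\quad\text{and}\quad\rho_kF'(c_k)\to\rho F'(c)\qquad\text{a.e.\ in }\{\rho>0\}.
\]
For every measurable $D\subset\om$ we also have
\[
\int_D\rho_k|F'(c_k)|\,{\rm d}x\le C\Big(\int_D\rho_k\,{\rm d}x\Big)^{1/2}.
\]
So $\rho_kF'(c_k)$ is equi-integrable, and it tends to zero in $L^1(\{\rho=0\})$. By Vitali's theorem it converges in $L^1(\om)$ to the function \eqref{sing}. We can now pass to the limit in
\[
\int\rho_k\big(\mu_k-F'(c_k)\big)\phi=\int\na c_k\cdot\na\phi,\qquad\phi\in C^\infty(\overline\om).
\]
All the requirements of Definition \ref{def} are met, with $\theta=\ga(s-1)$, and Theorem \ref{t} follows. \qed

\section{Appendix}

We use three more classical facts.
\begin{itemize}
\item[(F5)] For $1<t<\infty$, the operator $1-\Delta$ is an isomorphism of $L^t(\R^3)$ onto $W^{-2,t}(\R^3)$ (\cite[Chapter V]{St} and duality).
\item[(F6)] \emph{Friedrichs' lemma} \cite[Lemma II.1]{DL}. Let $y\in L^\infty(\R^3)$, let $\uu\in H^1(\R^3;\R^3)$ have compact support, and let $(\cdot)^\eta$ denote mollification. Then $\dv(y^\eta\uu)-(\dv(y\uu))^\eta\to0$ in $L^1(\R^3)$ as $\eta\to0$.
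\item[(F7)] \emph{Young measures} \cite[Theorem 6.2]{Pe}. If $\rho_k\ge0$ is bounded in $L^1(\om)$, there are a subsequence and a measurable family $(\sigma_x)_{x\in\om}$ of probability measures on $[0,\infty)$ with the following property. For every Carath\'eodory function $\psi(x,\xi)$ such that $\psi(\cdot,\rho_k)$ is bounded in $L^1$ and equi-integrable,
\[
\psi(\cdot,\rho_k)\rightharpoonup\av\psi\ \text{ in }L^1(\om),\qquad\av\psi(x):=\int_{[0,\infty)}\psi(x,\xi)\,{\rm d}\sigma_x(\xi).
\]
\end{itemize}

\medskip
\noindent{\bf Proof of Lemma \ref{flux}.}
Fix $t\in(1,s)$ and let $\frac1\beta=\frac1t-\frac1r$, so that $1<\beta<6$. Since $\dv\ww_k=0$, for every $\vv\in C_0^\infty(\om;\R^3)$ we have
\[
\dv(\uu_k\otimes\ww_k)=\dv\big((\uu_k-\vv)\otimes\ww_k\big)+(\ww_k\cdot\na)\vv .
\]
The last term is bounded in $L^t$, hence precompact in $W^{-1,t}(\om)$. The $W^{-1,t}$ norm of the term before it has upper limit at most $C\|\uu-\vv\|_\beta$, which can be made arbitrarily small. So $\dv(\uu_k\otimes\ww_k)$ is precompact in $W^{-1,t}(\om)$. By \eqref{conv}, the same holds for $\dv\Sc(c_k)$ and $\rho_k\bg_1$. By $\eqref{app}_2$, it then holds for
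\[
\mathbf f_k:=\na\pi_k-\dv\Sn(\uu_k).
\]
The functions $G_k=\pi_k-\nu\dv\uu_k$ are bounded in $L^s$, hence precompact in $W^{-1,t}(\om)$, and they satisfy $\Delta G_k=\dv\mathbf f_k$. Thus, for $\phi\in C_0^\infty(\om)$,
\[
(1-\Delta)(\phi G_k)=-\phi\dv\mathbf f_k-2\dv(G_k\na\phi)+(\phi+\Delta\phi)G_k
\]
is precompact in $W^{-2,t}(\R^3)$. By (F5), $G_k$ is precompact in $L^t_{\rm loc}(\om)$. Being bounded in $L^s(\om)$, it is precompact in $L^1(\om)$. The lemma now follows from \eqref{cap}. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{dens}.}
For $\phi\in C^\infty(\overline\om)$ write
\[
\mathcal R_b(y,\vv;\phi)=\int\Big(b(y)\vv\cdot\na\phi-\big(yb'(y)-b(y)\big)\phi\dv\vv\Big).
\]
Equation \eqref{ren} says that $\mathcal R_b(\rho,\uu;\phi)=0$ for all $\phi$. If $b\in C^2$, we may test $\eqref{app}_1$ with $b'(\rho_k)\phi\in W^{1,4}$. Since $\rho_k\na b'(\rho_k)=\na(\rho_kb'(\rho_k)-b(\rho_k))$, an integration by parts gives
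\begin{equation}\label{renk}
\mathcal R_b(\rho_k,\uu_k;\phi)=\eps_k\int b'(\rho_k)\na q_k\cdot\na\phi+\int b''(\rho_k)e_k\phi,\qquad e_k:=\eps_k\na\rho_k\cdot\na q_k .
\end{equation}
By \eqref{RP2} and Proposition \ref{pro},
\begin{equation}\label{ek}
e_k\ge0,\qquad\int\rho_k^{\ga-2}e_k\le C\eps_k\int|\na q_k|^2\le C .
\end{equation}

{\it Step 1. The oscillations are square integrable.} Let $(\sigma_x)$ be given by (F7), so that $\av\xi=\rho$. Put
\[
d(x,\xi)=\frac{P(\xi)-G(x)}{\nu}.
\]
Lemma \ref{flux} states that $\dv\uu_k-d(\cdot,\rho_k)\to0$ in $L^1$. Hence, for bounded continuous $\psi=\psi(\xi)$,
\begin{equation}\label{ym}
\psi(\rho_k)\overset{*}{\rightharpoonup}\av\psi\ \text{ in }L^\infty,\qquad\psi(\rho_k)\dv\uu_k\rightharpoonup\av{\psi d}\ \text{ in }L^1 .
\end{equation}
In particular $\av d=\dv\uu$. Likewise, for every $L>0$,
\[
\int\av{\min\{d^2,L\}}=\lim_{k\to\infty}\int\min\{(\dv\uu_k)^2,L\}\le\sup_k\|\dv\uu_k\|_2^2,
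\]
so that $\int\av{d^2}<\infty$. As $P(\xi)\ge H\xi$, the function $V=\av{(\xi-\rho)^2}^{1/2}$ is finite a.e. From $P'\ge H$ and $\av{\xi-\rho}=0$ we get
\begin{equation}\label{V}
HV^2\le\av{(\xi-\rho)(P(\xi)-P(\rho))}=\nu\av{(\xi-\rho)d}\le\nu V\av{d^2}^{1/2}.
\end{equation}
Therefore $V\in L^2(\om)$.

{\it Step 2. The limit is renormalized.} Fix a concave $T\in C^2([0,\infty))$ that equals $\xi$ on $[0,1]$ and is constant on $[2,\infty)$. Set
\[
T_n(\xi)=nT(\xi/n),\qquad y_n=\av{T_n},\qquad A_n=\av{(T_n-\xi T_n')d}.
\]
Then $y_n\in L^\infty$, and $y_n\to\rho$ a.e. The function $T_n''$ is supported in $[n,2n]$ and bounded by $C/n$, so \eqref{ek} gives $\int|T_n''(\rho_k)|e_k\le Cn^{1-\ga}$. Take $b=T_n$ in \eqref{renk} and let $k\to\infty$. By \eqref{conv} and \eqref{ym},
\[
\Big|\int\big(y_n\uu\cdot\na\phi+A_n\phi\big)\Big|\le Cn^{1-\ga}\|\phi\|_\infty .
\]
After extension by zero, $\dv(y_n\uu)-A_n$ is thus a measure on $\R^3$ of total variation at most $Cn^{1-\ga}$. By (F6),
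\[
\limsup_{\eta\to0}\|\dv(y_n^\eta\uu)-A_n\|_1\le Cn^{1-\ga}.
\]
Now let $b$ be as in Definition \ref{def}; then $b$, $b'$ and $\xi b'$ are bounded on $[0,\infty)$. The chain rule gives $\mathcal R_b(y_n^\eta,\uu;\phi)=-\int b'(y_n^\eta)\dv(y_n^\eta\uu)\phi$. Letting $\eta\to0$, we find
\begin{equation}\label{Rn}
|\mathcal R_b(y_n,\uu;\phi)|\le\big(\|b'(y_n)A_n\|_1+C(b)\,n^{1-\ga}\big)\|\phi\|_\infty .
\end{equation}
Since $T_n$ is $1$-Lipschitz, its variance under $\sigma_x$ is at most $V^2$, that is, $\av{T_n^2}\le y_n^2+V^2$. Also $0\le T_n-\xi T_n'\le T_n\mathbf 1_{\{\xi>n\}}$. Hence $|A_n|\le(y_n+V)\av{d^2\mathbf 1_{\{\xi>n\}}}^{1/2}$, and by Step 1
\[
\|b'(y_n)A_n\|_1\le C(b)\,\|1+V\|_2\Big(\int\av{d^2\mathbf 1_{\{\xi>n\}}}\Big)^{1/2}\to0\qquad\text{as }n\to\infty .
\]
Dominated convergence in \eqref{Rn} yields $\mathcal R_b(\rho,\uu;\phi)=0$, which is \eqref{ren}.

{\it Step 3. The oscillations vanish.} Choose $\chi_n\in C_0^\infty((0,\infty))$ with $0\le\chi_n\le1$ and $\chi_n\to1$ pointwise on $(0,\infty)$. Let $\tau_n$ be the primitive of $\chi_n$ vanishing at $0$. Define $b\in C^2(\R)$ by $b''=\chi_n/\xi$, $b(0)=0$, and $b'=0$ for large $\xi$. Then $b''\ge0$ and $\xi b'-b=\tau_n$. With this $b$ and $\phi=1$, \eqref{renk}--\eqref{ek} and Step 2 give
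\[
\int\tau_n(\rho_k)\dv\uu_k\le0=\int\tau_n(\rho)\dv\uu .
\]
Let $k\to\infty$ and use \eqref{ym}:
\[
\int\av{(\tau_n(\xi)-\tau_n(\rho))\,d}\le0 .
\]
The integrand is dominated by $|\xi-\rho|\,|d|$, and $\int\av{|\xi-\rho|\,|d|}<\infty$ by Step 1. Letting $n\to\infty$, we obtain $\int\av{(\xi-\rho)d}\le0$. By \eqref{V}, $V=0$ a.e. Finally, (F7) with $\psi=|\xi-\rho(x)|$ shows that $\|\rho_k-\rho\|_1\to0$, and a subsequence converges a.e. \qed

\begin{thebibliography}{99}

\bibitem{AF} H. Abels, E. Feireisl, On a diffuse interface model for a two-phase flow of compressible viscous fluids, \emph{Indiana Univ. Math. J.} 57 (2008), 659--698.

\bibitem{BG} D. Basari\'c, A. Giorgini, Global weak solutions to a compressible Navier--Stokes/Cahn--Hilliard system with singular entropy of mixing, arXiv:2506.07835.

\bibitem{BJPZ} M. Bul\'\i\v cek, A. J\"ungel, M. Pokorn\'y, N. Zamponi, Existence analysis of a stationary compressible fluid model for heat-conducting and chemically reacting mixtures, arXiv:2001.06082.

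\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Fe} E. Feireisl, On compactness of solutions to the compressible isentropic Navier--Stokes equations when the density is not square integrable, \emph{Comment. Math. Univ. Carolin.} 42 (2001), 83--98.

\bibitem{FN} E. Feireisl, A. Novotn\'y, Stationary solutions to the compressible Navier--Stokes system with general boundary conditions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1457--1475.

\bibitem{FPRS} E. Feireisl, H. Petzeltov\'a, E. Rocca, G. Schimperna, Analysis of a phase-field model for two-phase compressible fluids, \emph{Math. Models Methods Appl. Sci.} 20 (2010), 1129--1160.

\bibitem{FV} E. Feireisl, A. Vasseur, New perspectives in fluid dynamics: mathematical analysis of a model proposed by Howard Brenner, in \emph{New Directions in Mathematical Fluid Mechanics}, Birkh\"auser, 2010, 153--179.

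\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GR} V. Girault, P.-A. Raviart, \emph{Finite Element Methods for Navier--Stokes Equations}, Springer, 1986.

\bibitem{Gr} P. Grisvard, \emph{Elliptic Problems in Nonsmooth Domains}, Pitman, 1985.

\bibitem{Ju} A. J\"ungel, The boundedness-by-entropy method for cross-diffusion systems, \emph{Nonlinearity} 28 (2015), 1963--2001.

\bibitem{LLSW} Z. Liang, S. Liu, J. Shuai, D. Wang, On weak solutions for the stationary Cahn--Hilliard--Navier--Stokes equations with singular potential, arXiv:2605.02282.

\bibitem{LW} Z. Liang, D. Wang, Stationary Cahn--Hilliard--Navier--Stokes equations for the diffuse interface model of compressible flows, arXiv:2007.12883.

\bibitem{LW2} Z. Liang, D. Wang, Weak solutions to the stationary Cahn--Hilliard/Navier--Stokes equations for compressible fluids, arXiv:2106.04780.

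\bibitem{Lions} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 2: Compressible Models}, Oxford University Press, 1998.

\bibitem{LM} P.-L. Lions, N. Masmoudi, On a free boundary barotropic model, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 373--410.

\bibitem{LT} J. Lowengrub, L. Truskinovsky, Quasi-incompressible Cahn--Hilliard fluids and topological transitions, \emph{Proc. R. Soc. Lond. A} 454 (1998), 2617--2654.

\bibitem{MZ} A. Miranville, S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

\bibitem{MP} P. B. Mucha, M. Pokorn\'y, On a new approach to the issue of existence and regularity for the steady compressible Navier--Stokes equations, \emph{Nonlinearity} 19 (2006), 1747--1768.

\bibitem{Ni} L. Nirenberg, On elliptic partial differential equations, \emph{Ann. Scuola Norm. Sup. Pisa (3)} 13 (1959), 115--162.

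\bibitem{NN} S. Novo, A. Novotn\'y, On the existence of weak solutions to the steady compressible Navier--Stokes equations when the density is not square integrable, \emph{J. Math. Kyoto Univ.} 42 (2002), 531--550.

\bibitem{Pe} P. Pedregal, \emph{Parametrized Measures and Variational Principles}, Birkh\"auser, 1997.

\bibitem{PS} P. Plotnikov, J. Soko\l owski, \emph{Compressible Navier--Stokes Equations. Theory and Shape Optimization}, Birkh\"auser, 2012.

\bibitem{PW} P. I. Plotnikov, W. Weigant, Steady 3D viscous compressible flows with adiabatic exponent $\gamma\in(1,\infty)$, \emph{J. Math. Pures Appl.} 104 (2015), 58--82.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
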